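\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\title{No Header Needed -- One-Packet Network Coding at the Price of the Churn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Random Linear Network Coding (RLNC) spreads $k$ messages through an always connected dynamic network of $n$ nodes in an optimal $O(n+k)$ rounds, even if every relay stores a single packet. That packet, however, has a header of $k$ coefficients. For packets of $O(\log n)$ bits the best published bound is $O(nk/\log n)$ rounds, even if only one link moves per round.

This paper shows that the header can be dropped at a price that depends on the churn $\Delta$, the average number of link changes per round, and not on $k$. We give a deterministic protocol in which relays store one packet and packets carry no header at all. With packets of $O((\Delta+1)\log n)$ bits it takes $O(n+k)$ rounds on all sparse strongly connected networks, against an omniscient adversary. A randomized variant handles undirected networks of any density against an oblivious adversary, losing polylogarithmic factors. The dependence on $\Delta$ is tight up to the logarithm: in directed networks no protocol, even with unlimited memory, is order optimal with packets of $o(\min\{\Delta,n\})$ bits. Our receivers decode by exhaustive search.
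\end{abstract}

\section{Introduction}\label{sec:intro}

Packetized RLNC~\cite{ho,chou} lets a network multicast without knowing its own topology. Haeupler~\cite{haeupler} proved that it is order optimal even when an adversary rewires the network in every round. Haeupler and M\'edard~\cite{onepacket} showed that one packet of memory per relay is enough for this. Both results leave the coefficient vector uncounted. It has $k$ entries, so a relay that stores ``one packet'' stores at least $k$ bits and sends them in every round. Haeupler and Karger~\cite{hk} charged for the header. Their bound for messages and packets of $O(\log n)$ bits is $O(nk/\log n)$ rounds, which is hardly better than flooding the messages one at a time.

In this paper we ask how much overhead is really needed. Our answer is in terms of the churn $\Delta$.
\begin{itemize}
\item With $b=\Omega((\Delta+1)\log n)$ bits per packet, a deterministic one-packet protocol without any header delivers $K$ bits to all nodes in $O(n+K/b)$ rounds, if the network starts with $O(n)$ links (Theorem~\ref{thm:main}). For constant churn this gives linear-time all-to-all dissemination and exact counting with $O(\log n)$-bit packets.
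\item On every individual network the same protocol matches the best one-packet protocol that knows the topology in advance, up to the description length of the topology and a logarithmic number of bits per packet (Theorem~\ref{thm:pointwise}).
\item In undirected networks of any density, packets of $O(\Delta\log^3 n)$ bits give $O(n\log^3n+K/b)$ rounds against an oblivious adversary (Theorem~\ref{thm:dense}).
\item In sparse directed networks with $K=nb$, every protocol needs $\Omega(n\min\{(\Delta/b)^{1/4},(n/b)^{1/6}\})$ rounds (Theorem~\ref{thm:lower}).
\end{itemize}

These results fall short in two ways. They do not decide whether short packets allow near-linear time in undirected networks with \emph{unbounded} churn. They are also information theoretic: the relays are as cheap as in~\cite{onepacket}, but our decoder takes exponential time.

\section{Related Work}

Coefficient vectors can be compressed when few messages are mixed~\cite{jafari,li}, and subspace codes~\cite{kk} carry the same information implicitly. When all $k$ messages are mixed, both still need packets whose length grows with $k$. The codes of~\cite{universal} need no global parameters, and their nodes stream information about the upstream topology. Reference~\cite{hkm} shows that RLNC with bounded buffers meets the min-cut bound on every oblivious schedule, again without charging for the header.

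Kuhn, Lynch and Oshman~\cite{klo} disseminate $k$ tokens in $O(n+nk/T)$ rounds if every $T$ consecutive graphs share a connected spanning subgraph. With short packets, \cite{hk} obtains near-linear time for $k=n$ if the whole graph is frozen for $\sqrt n$ rounds at a time. Neither helps under constant churn, since in a tree that moves one edge per round no two consecutive graphs share a connected spanning subgraph. Ahmadi et al.~\cite{ahmadi} charge the adversary for link changes, as we do, but study the number of transmissions. The lower bounds of~\cite{klo,dutta,hkuhn,augustine} apply only to protocols that forward tokens.

Several of our tools are classical. Relays that apply random functions, analyzed by following the nodes that can tell two inputs apart, go back to~\cite{acly}; see also~\cite{adt}. A decoder that searches over channels as well as messages is standard for compound channels~\cite{bbt}. What we add is that the search can range over all histories of bounded churn, with no identifiers in the packets and no loss in the order of the delay. For dense graphs we combine min-rank flooding~\cite{cohen}, the stability of random choices under deletions~\cite{bks} and sampling for fault tolerance~\cite{dk}. The decoys in our lower bound resemble the blocker tokens of~\cite{augustine} and the hidden items of~\cite{dno}.

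\section{Multicast in Dynamic Networks}\label{sec:model}

A network has at most $n$ nodes with distinct identifiers from $\{1,\ldots,N\}$, where $n\le N\le n^{O(1)}$. Logarithms are binary and $w=\lceil\log(N+1)\rceil$. In round $t$ the topology is a directed graph $G_t$. Every node broadcasts a packet of $b$ bits without knowing $G_t$, and hears the multiset of packets sent by its in-neighbors.

Node $v$ starts with a possibly empty bit string $x_v$, and these inputs have total length at most $K$. For $k$ messages of $O(b)$ bits we have $K=O(kb)$. The messages need not be numbered. The goal is that every receiver learns the node set and all inputs. In general this takes $\Omega(n+K/b)$ rounds already on a static path. As in~\cite{onepacket}, a receiver may log what it hears, but it uses the log only for decoding.

A \emph{change} is the insertion or deletion of an arc, starting from the empty graph $G_0$. A graph sequence is \emph{$(m,\Delta)$-bounded} if for every $t$ the first $t$ rounds contain at most $m+\Delta t$ changes. Thus $m$ pays for the initial links. The changes may come in bursts and may all affect the same part of the network. Except in Theorem~\ref{thm:pointwise}, the nodes know the bounds $n,N,K,m,\Delta$.

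A \emph{scenario} for $T$ rounds consists of a node set $V$, the inputs, and the graphs $G_1,\ldots,G_T$. The \emph{view} of a node lists, for each round, its own packet and the multiset it heard. A deterministic protocol that works in all scenarios of a class works against any adversary confined to that class, however well informed.

\section{The Header-Free Protocol}\label{sec:protocol}

A packet is one element of $\Fq$, where $q=2^b>n$. Node $v$ stores only its last packet, initially $p_v(0)=0$. Let $y_1\le\dots\le y_d$ be the packets it heard in round $t-1$, sorted as bit strings, with $d=0$ if $t=1$. It forms the vector
\[
\vec u_v(t)=(1,\ \mathrm{enc}(x_v),\ p_v(t-1),\ d,\ y_1,\ldots,y_d,\ 0,\ldots,0)
\]
of a fixed length over $\Fq$. Here $\mathrm{enc}$ is an injective encoding of the strings of length at most $K$ by $\lceil (K+1)/b\rceil$ field elements that maps the empty string to zero. In round $t$ the node broadcasts
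\[
p_v(t)=\langle\vec a_{v,t},\vec u_v(t)\rangle .
\]
The vectors $\vec a_{v,t}$, one for each identifier and round, form a public \emph{table}. In a \emph{random table} they are independent and uniform.

This is the one-packet recombinator of~\cite{onepacket} with the header deleted, a constant term added, and the coefficients read from the table. Nothing in a packet says who sent it or what it contains. To decode, a receiver searches for an admissible scenario that reproduces its view.

\subsection{Complexity Comparison}

A relay that hears $d$ packets sorts them and performs $O(d+1)$ field operations. It needs the round number and read access to its own part of the table, which has polynomial size. It keeps $b$ bits between rounds, whereas a relay in~\cite{onepacket} also keeps $k$ coefficients. The cost moves to the receivers. Checking one scenario takes polynomial time, but we know of no efficient way to find the right one.

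\section{Extending the Projection Analysis}\label{sec:analysis}

The projection analysis~\cite{haeupler,onepacket} follows one direction in the coefficient space at a time. Without headers, a receiver must exclude wrong topologies as well as wrong messages. We therefore follow one wrong scenario at a time.

Fix scenarios $S$ and $S'$, and a node $s$ of $S$ that is absent from $S'$ or has a different input there. Run both scenarios with the same random table, and use primes for quantities in $S'$.

\begin{definition}
A node $v$ of $S$ \emph{rules out} $S'$ at time $t\ge1$ if $p_v(t)\ne p'_u(t)$ for all nodes $u$ of $S'$. The pair $(v,t)$ is \emph{due} if $v=s$, or if $v$ or one of its in-neighbors in $G_{t-1}$ ruled out $S'$ at time $t-1$. It is a \emph{miss} if it is due but $v$ does not rule out $S'$ at time $t$.
\end{definition}

We compare with all packets of $S'$, and not only with $p'_v(t)$, because a listener cannot tell who sent a packet. Misses cover both a failure to learn and forgetting, and they are rare:

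\begin{lemma}\label{lem:miss}
Any $j$ fixed pairs are all misses with probability at most $(n/q)^j$.
\end{lemma}
\begin{IEEEproof}
Condition on the table for the rounds before $t$. This determines all vectors $\vec u_v(t)$ and $\vec u'_v(t)$, and which pairs $(v,t)$ are due. Let $(v,t)$ be due and let $v$ belong to $S'$. Then $\vec u_v(t)\neq\vec u'_v(t)$, because either the inputs differ or $\vec u_v(t)$ lists a packet that no node of $S'$ sent in round $t-1$. Both vectors start with $1$, so they are linearly independent. Hence $p_v(t)$ is uniform given $p'_v(t)$. If $v$ is absent from $S'$, then $p_v(t)$ is simply uniform.

Different nodes use independent coefficients. So given all packets of $S'$ in round $t$, the packets of the due nodes are independent and uniform. Each equals one of the at most $n$ packets of $S'$ with probability at most $n/q$. Multiplying over the rounds proves the lemma.
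\end{IEEEproof}

The time-expanded graph of $S$ has the vertices $(v,t)$ for $1\le t\le T$. It has arcs into $(v,t+1)$ from $(v,t)$ and from $(u,t)$ for every in-neighbor $u$ of $v$ in $G_t$. Fix a receiver $z$. The \emph{start} vertices are the pairs $(s,t)$. The \emph{end} vertices are the pairs $(u,t)$ where $u$ is $z$ or an in-neighbor of $z$ in $G_t$. A \emph{cut} is a vertex set that meets every path from a start to an end vertex, one-vertex paths included. Let $\kappa=\kappa_S(s,z)$ be the least size of a cut.

\begin{lemma}\label{lem:pair}
Let $z$ belong to both scenarios and let $1\le j\le\kappa$. Then $z$ has the same view in $S$ and $S'$ with probability at most $\bigl(en^2T/(jq)\bigr)^j$.
\end{lemma}
\begin{IEEEproof}
Suppose the views agree. The packet of every end vertex then also occurs in $S'$ in the same round, so no end vertex rules out $S'$. On any path from a start to an end vertex, the first vertex that does not rule out $S'$ is due, and is therefore a miss. So the misses form a cut, and there are at least $j$ of them. By Lemma~\ref{lem:miss} this has probability at most $\binom{nT}{j}(n/q)^j$, which is at most the stated bound.
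\end{IEEEproof}

\begin{lemma}\label{lem:cut}
If $T'$ of the graphs $G_1,\ldots,G_T$ are strongly connected, then $\kappa\ge T'-n$.
\end{lemma}
\begin{IEEEproof}
Let $F$ be a cut. Let $A_t$ be the set of nodes $v$ such that $(v,t)$ is reached from a start vertex by a path that avoids $F$. Then $z\notin A_t$. Let $A_t^+$ consist of $A_t$, its out-neighbors in $G_t$, and $s$. If $G_t$ is strongly connected, then $|A_t^+|>|A_t|$, whether or not $A_t$ is empty. For $t<T$, the set $A_{t+1}$ arises from $A_t^+$ by removing the nodes $v$ with $(v,t+1)\in F$. Hence $n\ge|A_T^+|\ge T'-|F|$.
\end{IEEEproof}

In a connected network, each round thus divides the chance of a wrong scenario by about $2^b$, while the number of scenarios grows by a factor $2^{O((\Delta+1)w)}$. This suggests taking $b$ to be a multiple of $(\Delta+1)w$. Before doing so, we show that a packet size of order $\Delta$ is needed by every protocol, and not just by this analysis.

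\begin{theorem}\label{thm:lower}
Let $b,Q\ge1$ and $n\ge32bQ^6$ be integers. There is a distribution on $(3n,6bQ^4)$-bounded sequences of strongly connected graphs on $n$ nodes with the following property. If a source $s$ holds $K=nb$ uniformly random bits, then under any protocol with $b$-bit packets a receiver $z$ outputs them within $Qn/32$ rounds with probability at most $1/2$. This holds even if the nodes have shared coins and unlimited memory, and are told whom they hear.
\end{theorem}
\begin{IEEEproof}
Put $R=2bQ^4$, $L=\lfloor n/(16QR)\rfloor\ge Q$, $M=RL$ and $E=QM\le n/16$. We describe $Q$ epochs of $E$ rounds, which together last at least $Qn/32$ rounds. Afterwards the graph stays fixed.

\emph{The network.} Besides $s$ and $z$ there are two directed paths of $E$ nodes each. The remaining nodes form the pool. Permanent arcs lead from $z$ to the start of the first path, from its end to every pool node, from every pool node to the start of the second path, and from its end to $s$.

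Each epoch uses as its \emph{relays} $M$ pool nodes that no earlier epoch has used, split into $R$ teams of size $L$. The epoch consists of $Q$ groups, each made of $R$ blocks of $L$ rounds. All other arcs last for one round and are determined by the following independent uniform choices.
\begin{itemize}
\item In each group a bijection assigns the teams to the blocks. A team is \emph{active} in its block. There a second bijection assigns its members to the rounds. In its round, an active relay hears $s$ and is heard by $z$.
\item Block $j$ has two independently chosen \emph{popular} rounds $\rho_{j,0}$ and $\rho_{j,1}$. Every relay has its own coin $c_j$ for this block. If it is not active, it hears $s$ in round $\rho_{j,c_j}$.
\end{itemize}
Every round has a path from $s$ to $z$, so all graphs are strongly connected. There are at most $2n$ permanent arcs, and each block causes at most $2(M+L)$ changes. The first $t$ rounds therefore contain at most $2n+2(M+L)(t/L+1)\le 3n+6bQ^4t$ changes.

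\emph{One epoch.} Fix the coins of the protocol and let $X$ be the input. For each epoch we give $z$ the side information $\Sigma$, which consists of the bijections, the popular rounds, and the packets of $s$ in the popular rounds. Consider one epoch, and let $Z$ be the view and the side information from the earlier epochs.

Condition on the \emph{past}, that is, on $X$ and all earlier graphs. The second path delays all feedback by $E$ rounds, so this fixes the packets of $s$ throughout the epoch. Likewise, everything a relay hears from the first path up to the end of the epoch is a function of $Z$. The relay has not heard $s$ in earlier epochs.

Fix a relay $v$. Let $e_j$ be the round of block $j$ in which it hears $s$. Let $j_1<\dots<j_Q$ be its active blocks, and let $\tau_i$ be its round in block $j_i$. The packets that $z$ hears from $v$ are
\[
Y_{v,i}=f_v(\tau_i;e_1,\ldots,e_{j_i-1}),\qquad i=1,\ldots,Q .
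\]
Here $f_v$ depends only on $Z$ and on the packets of $s$ in the listed rounds. In reality $e_{j_i}=\tau_i$, and $e_j=\rho_{j,c_j}$ in the other blocks. Define the \emph{ideal} packets $Y'_v$ by the same formula, but with $e_j=\rho_{j,c_j}$ in all blocks. Given the past and $\Sigma$, their law depends only on $Z$ and $\Sigma$.

\emph{Real and ideal packets are close.} We claim that the total variation distance between the laws of $Y_v$ and $Y'_v$ given $\Sigma$ has expectation at most $1/Q$.

For a block $j$ in group $i$, let $\mu_j(e_1,\ldots,e_j)$ be the law of the packets of $v$ in the groups after $i$, when the first $j$ rounds are as listed and all later ones are chosen ideally. This law depends on $\Sigma$ only through the popular rounds of the blocks after $j$ and the pairs $(j_{i'},\tau_{i'})$ with $i'>i$. Let $d_j$ be the expected distance between $\mu_j(e_1,\ldots,e_{j-1},e)$ and $\mu_j(e_1,\ldots,e_{j-1},e')$. The expectation is over $\Sigma$ and over rounds $e_1,\ldots,e_{j-1},e,e'$ that are uniform in their blocks, independent of each other and of $\Sigma$.

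In the ideal experiment, $e_1,\ldots,e_{j-1},\rho_{j,0},\rho_{j,1}$ are independent and uniform, and independent of the part of $\Sigma$ on which $\mu_j$ depends. So Pinsker's inequality gives
\[
d_j^2\le 2\,I(c_j;Y'_v\mid \Sigma,c_1,\ldots,c_{j-1}).
\]
By the chain rule, $\sum_j d_j^2\le 2H(Y'_v)\le 2Qb$.

Let hybrid $i$ use the real rounds in the first $i$ active blocks and the ideal rounds elsewhere. Hybrid $0$ is ideal and hybrid $Q$ is real. Compare hybrids $i-1$ and $i$, writing $j=j_i$ and also conditioning on $c_1,\ldots,c_j$. The first $i$ packets then agree. The remaining packets have the laws $\mu_j(e_1,\ldots,e_{j-1},\rho_{j,c_j})$ and $\mu_j(e_1,\ldots,e_{j-1},\tau_i)$. Given $j_i=j$, these arguments are again independent and uniform, and independent of the relevant part of $\Sigma$, whose law is unchanged. The expected distance is thus at most $d_j$. Since $j_i$ is uniform in its group, the expected distances add up to at most
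\[
\frac1R\sum_{j=1}^{QR}d_j\le\frac1R\sqrt{QR\cdot2Qb}=\frac1Q ,
\]
which proves the claim.

\emph{Counting information.} Given the past and $\Sigma$, different relays produce independent packets. We can therefore couple every $Y_v$ with $Y'_v$ so that they differ with overall probability at most $1/Q$. Let $Y$ and $Y'$ collect the packets of all relays. Since $Y'$ is independent of $X$ given $(Z,\Sigma)$,
\[
I(X;Y\mid Z,\Sigma)\le H(Y\mid Y')\le M\Bigl(1+\frac{Qb}{Q}\Bigr)\le 2Mb .
\]
The bijections and popular rounds are independent of $(X,Z)$, so $I(X;\Sigma\mid Z)\le 2QRb\le2Mb$. Together with $Z$ and $\Sigma$, the packets $Y$ determine the view of $z$ in the epoch. All $Q$ epochs thus reveal at most $4QMb\le K/4$ bits about $X$. By Fano's inequality, $z$ succeeds with probability at most $1/4+1/K\le1/2$.
\end{IEEEproof}

For given $\Delta\ge6b$ and $n\ge32b$, the largest admissible $Q$ is of order $\min\{(\Delta/b)^{1/4},(n/b)^{1/6}\}$. The optimal time $O(n+K/b)$ is therefore out of reach whenever $b=o(\min\{\Delta,n\})$.

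\section{Our Results}\label{sec:results}

We now show that one more logarithmic factor in the packet size is enough, with one packet of memory and no randomness at run time.

\begin{theorem}\label{thm:main}
Let $b\ge64(\Delta+1)w$ and
\[
T\ge 4n+\frac{96\,(K+mw)}{b}.
\]
With probability at least $1-2^{-n}$, a random table has the following property. In every $(m,\Delta)$-bounded scenario in which at least half of $G_1,\ldots,G_T$ are strongly connected, the view of every node determines the node set and all inputs.
\end{theorem}
\begin{IEEEproof}
We first count these scenarios. There are at most $2^{nw}$ node sets. For each there are at most $2^{K+n}$ choices of the input lengths and then at most $2^K$ choices of the inputs. A graph sequence is described by listing its changed arcs and closing every round with a separator. After padding with separators, this is a string of fixed length at most $m+(\Delta+1)T$ over at most $2^{2w}$ symbols. The logarithm of the number of scenarios is thus at most
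\[
\Lambda=2K+2(n+m)w+2(\Delta+1)wT .
\]

Take two scenarios that differ in their node sets or inputs, and a node $z$ that belongs to both. One of them, say $S$, has a node $s$ that is absent from the other or has a different input there. Lemma~\ref{lem:cut} gives $\kappa_S(s,z)\ge T/2-n\ge T/4$. We apply Lemma~\ref{lem:pair} with $j=\lceil T/4\rceil$. Since $4en^2/q\le2^{-b/2}$, the two views of $z$ agree with probability at most $2^{-bT/8}$.

There are at most $2^{2\Lambda+w}$ choices of the two scenarios and of $z$. The assumption on $b$ gives $4(\Delta+1)wT\le bT/16$, and the assumption on $T$ gives $bT/16\ge16nw+6K+6mw$. Hence $2\Lambda+w\le bT/8-n$, and a union bound completes the proof.
\end{IEEEproof}

Fixing one such table gives a deterministic protocol without errors. For $m=O(n)$ it takes $O(n+K/b)$ rounds, which is optimal. Together with Theorem~\ref{thm:lower}, this places the smallest packet size that allows optimal time between $\Omega(\Delta)$ and $O(\Delta\log n)$, for $1\le\Delta\le n$.

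Two special cases are worth stating. For $\Delta=O(1)$, packets of $O(\log n)$ bits spread $k$ messages of that size in $O(n+k)$ rounds. They also count the nodes exactly in $O(n)$ rounds, given an upper bound that is correct within a constant factor. At the other extreme, a network with $O(n)$ links that changes arbitrarily has $\Delta=O(n)$. Packets of $O(n\log n)$ bits then suffice for every $k$, while the deterministic protocol of~\cite{hk} has a header of $k^2\log n$ bits.

The protocol is also close to optimal on each individual network, connected or not. The next theorem is a header-free counterpart of the optimality theorem in~\cite{hkm}, whose cut bound is its second part.

\begin{theorem}\label{thm:pointwise}
Fix a node set, a single source $s$ with an input of $K$ bits, and a receiver $z\neq s$ that knows a probability distribution $P$ on graph sequences of length $T$. Let $G$ be the actual sequence, chosen independently of the table. Put $h=\log(1/P(G))$ and $\kappa=\kappa_S(s,z)\ge1$, where $S$ is the actual scenario. With a random table, $z$ decodes with probability at least $1-\delta$ if
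\[
\kappa\Bigl(b-\log\frac{en^2T}{\kappa}\Bigr)\ge K+h+\log\frac1\delta .
\]
Conversely, consider any protocol in which the nodes other than $s$ and $z$ remember only their last packet. Even if it knows $G$, it delivers a uniform input with probability at most $2^{\kappa b-K}$.
\end{theorem}
\begin{IEEEproof}
Among the scenarios that reproduce its view, $z$ picks one whose graph sequence is most likely under $P$. At most $2^h$ sequences are at least as likely as $G$. So only $2^{K+h}$ scenarios can cause an error, and Lemma~\ref{lem:pair} with $j=\kappa$ bounds the error probability by $\delta$.

For the converse, fix the coins of the protocol and a cut $F$ of size $\kappa$. By induction on $t$, the packets at the vertices of $F$ determine the packets at all vertices that cannot be reached from a start vertex while avoiding $F$. This includes the packets of $z$, which depend only on earlier end vertices. Every end vertex is in $F$ or cannot be so reached. Hence the view of $z$ takes at most $2^{\kappa b}$ values.
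\end{IEEEproof}

Note that only the decoder depends on $P$. The uniform distribution on $(m,\Delta)$-bounded sequences gives $h\le2w(m+(\Delta+1)T)$. Whenever $h=o(K)$ and $b=\omega(\log(nT))$, the protocol needs only a $1+o(1)$ factor more than the smallest cut with which any one-packet protocol could succeed.

The term $mw/b$ in Theorem~\ref{thm:main} is large for dense graphs, because the receiver has to explain every link that a relay listens to. In undirected networks the nodes can avoid this by listening to few links. They must choose them so that connectivity survives deletions and the choice rarely changes. In this last variant packets carry some identifiers, and nodes remember the status of their links.

\begin{theorem}\label{thm:dense}
Let an oblivious adversary choose connected undirected graphs, with $G_1$ arbitrary and at most $\Delta t$ edge changes in rounds $2,\ldots,t$ for every $t$. Let $1\le\Delta\le n^2$ be an integer and $K\le n^{O(1)}$. A protocol with shared coins and packets of $b=\Theta(\Delta\log^3n)$ bits gives all nodes the node set and all inputs in $O(n\log^3n+K/b)$ rounds, with high probability.
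\end{theorem}
\begin{IEEEproof}
Every packet contains the identifier of its sender. An edge is \emph{old} in round $t$ if it has been present in all rounds up to $t$, and \emph{young} otherwise. Divide time into periods of $r=2w$ rounds. Put $f=8\Delta r$ and $\lambda=Cfw$ for a large constant $C$.

\emph{The protocol.} We run $\lambda$ independent copies of the following procedure in parallel. A copy samples every pair of identifiers with probability $1/f$ and draws two random orders $\pi,\pi'$ of the identifiers. These choices are never redrawn. At the start of each period, every node is its own \emph{leader}. In each of the first $r-1$ rounds it broadcasts its leader. It then adopts the $\pi$-first among its own leader and those it heard over sampled old edges. If its leader changes, it \emph{marks} the edge to the $\pi'$-first of these neighbors that sent the new leader, and names this neighbor in the next round. Marks are permanent. All of this takes $(2\lambda+1)w=O(\Delta w^3)$ bits per packet.

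In another $\Theta(\Delta w^3)$ bits we run the protocol of Section~\ref{sec:protocol}. For this purpose a node listens only to young edges and to edges it knows to be marked. Let $\hat G_t$ be the directed graph of the links listened to in round $t$.

\emph{Few edges are marked.} Fix a copy, a node $v$ and a step $d<r$. For a period $p$, let $U_p$ be the set of pairs $(c,u)$ with two properties. First, $\{u,v\}$ is a sampled old edge in round $d$ of the period. Second, $c$ equals $u$ or can reach $u$ over sampled old edges during the first $d-1$ rounds of the period. Old edges only disappear, so $U_p$ shrinks as $p$ grows. It does not depend on $\pi$ or $\pi'$. If $v$ marks an edge in this step, that edge comes from the first pair of $U_p$, where $c$ is compared by $\pi$ and then $u$ by $\pi'$.

The minimum of a shrinking set under an independent random order takes $O(w)$ values with high probability. Indeed, list the elements in reverse order of removal. Every minimum is a record of this list, and position $i$ is a record independently with probability $1/i$. Applying this to $c$, and then to $u$ for each $c$, shows that $v$ marks $O(w^2)$ edges in this step over all periods. In total $O(n\lambda rw^2)=O(n\Delta w^5)$ edges are marked. Every other change of $\hat G_t$ is caused by a change of $G_t$. So $\hat G$ is $(m,2\Delta)$-bounded with $m=O(n\Delta w^5)$.

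\emph{Most $\hat G_t$ are strongly connected.} Let $T$ be a multiple of $r$ with $T\ge4r$. Call a period $p\ge2$ \emph{quiet} if periods $p-1$ and $p$ together contain at most $f$ edge changes after round $1$. At most a quarter of the periods violate this bound, so at least half are quiet.

Let $t$ lie in a quiet period $p$, and let $\{u,v\}$ be an edge of $G_t$. If it is young, both of its arcs are in $\hat G_t$. Suppose it is old. With probability at least $\frac1f(1-\frac1f)^f\ge\frac1{4f}$, a given copy samples it and no other edge that changes in these two periods. The sampled old edges then form one fixed graph $\Gamma$ from the start of period $p-1$ up to round $t$.

Write $B_d(u)$ for the ball of radius $d$ around $u$ in $\Gamma$. As $2^w>n$, some $d\le r-2$ satisfies $|B_{d+2}(u)|\le2|B_d(u)|$. With probability at least $1/2$, the $\pi$-first node $c$ of $B_{d+2}(u)$ lies in $B_d(u)$. Since
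\[
B_d(u)\subseteq B_{d+1}(v)\subseteq B_{d+2}(u),
\]
the node $c$ is then the leader of $u$ after $d$ steps of period $p-1$, and of $v$ after $d+1$ steps. Following the edges over which $c$ was adopted joins both $u$ and $v$ to $c$ by marked edges of $\Gamma$. Both endpoints of each such edge know of the mark by the end of period $p-1$. So $u$ and $v$ are strongly connected in $\hat G_t$.

Each copy achieves this independently with probability at least $1/(8f)$. For large $C$, with high probability some copy does so for every edge and every round of every quiet period. As $G_t$ is connected, $\hat G_t$ is then strongly connected in all these rounds.

Theorem~\ref{thm:main} now applies to $\hat G$, with $T=O(n+(K+mw)/b)=O(nw^3+K/b)$.
\end{IEEEproof}

\section{Conclusion}

A network coding header tells the receiver what the network did to a packet. When the network changes slowly, the payloads themselves can convey this, at a cost of $O(\log n)$ bits per link change. One packet per relay then gives optimal time without a header and without randomness. In directed networks a cost proportional to the churn is also necessary, whatever the relays store or compute.

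Two questions remain open. The first is whether the same bounds can be reached with a polynomial-time decoder. The second is whether undirected networks escape the lower bound. Its proof keeps relays idle without letting them talk to each other, which relies on one-way links, and so it does not exclude near-linear time with short packets under arbitrary undirected dynamics.

\end{document}
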